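# Gieseker stability is slope stability of the syzygy sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a torsion-free sheaf on a polarized normal projective variety of dimension at least two, in any characteristic. We prove that $E$ is Gieseker (semi)stable if and only if the kernel of $H^0(E(m))\otimes\mathcal O\to E(m)$ is slope (semi)stable for $m\gg0$. The threshold for $m$ depends on $E$ only through its Hilbert polynomial. The main tool is a Clifford theorem in all ranks and dimensions, which removes the rank-dependent term from the Le Potier–Simpson–Langer estimate. As an application, for $n\ge3$ every Hilbert scheme of subschemes of codimension at least two in $\mathbb P^n_{\mathbb C}$ is a connected component of a moduli scheme of slope-stable vector bundles on $\mathbb P^n_{\mathbb C}$.

## 1. Introduction

Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field. Let $L$ be an ample line bundle, and write $E(m)=E\otimes L^m$. If $V\subset H^0(E)$ generates a torsion-free sheaf $E$, the *syzygy sheaf* $M_{V,E}$ is defined by
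$$0\to M_{V,E}\to V\otimes\mathcal O_X\to E\to0 .$$
We write $M_E$ when $V=H^0(E)$. We solve the following problem.

> For which $E$ is $M_{E(m)}$ slope stable ($\mu$-stable) for $m\gg 0$?

### Previous results

* On a curve of genus $g$, Butler [Bu] proved that $M_E$ is stable if $E$ is stable of slope $>2g$.
* For line bundles, Ein, Lazarsfeld and Mustopa [ELM] proved stability on surfaces and on varieties with Picard group $\mathbb Z$, and conjectured it in general. Rekuski [Re] proved their conjecture, effectively, for all torsion-free sheaves of rank one on smooth varieties.
* Basu and Pal [BP] treated $\mu$-stable vector bundles on smooth surfaces. The special case of Ulrich bundles is studied in [U1, U2].
* Misra and Ray ask, at the end of [MiR], whether $M_{E(m)}$ is $\mu$-stable for $m\gg0$ for every $\mu$-semistable bundle $E$ in any dimension. The example $E=\mathcal O^{\oplus2}$ shows that a further hypothesis is needed. This applies also to the statement for surfaces in the arXiv version of [MiR].

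To our knowledge, the problem was open in dimension $\geq3$ even for $\mu$-stable bundles of rank two, and no necessary and sufficient condition was known on general surfaces.

### New results

**Theorem A.** *Let $n\ge2$ and fix a polynomial $P\neq0$. There is $m_0=m_0(X,L,P)$ such that, for every $m\ge m_0$ and every torsion-free sheaf $E$ with Hilbert polynomial $P$, the following are equivalent.*

*(a) $E$ is Gieseker stable (resp. Gieseker semistable).*

*(b) $E(m)$ is globally generated, $h^0(E(m))=P(m)$, $\operatorname{Hom}(E(m),\mathcal O_X)=0$, and $M_{E(m)}$ is $\mu$-stable (resp. $\mu$-semistable).*

For a fixed $E$, the first three conditions in (b) hold automatically for $m\gg0$. So the question of Misra and Ray has a positive answer exactly for the Gieseker stable sheaves. These include all $\mu$-stable sheaves.

The proof rests on a bound for global sections. Let $H$ be ample and globally generated, and put
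$$\delta=H^n,\qquad \deg E=c_1(E)\cdot H^{n-1},\qquad \mu(E)=\frac{\deg E}{\delta\operatorname{rk}E},\qquad \rho=n+1+\frac{K_X\cdot H^{n-1}}{\delta}.$$
We will see that $\rho\ge0$. Let $\varphi(x)=\binom{x+n}{n}$ for $x\ge-1$ and $\varphi(x)=0$ for $x\le-1$. Set
$$\Phi(x)=\frac{\delta}{2}\bigl(\varphi(x)+\varphi(x-\rho)\bigr).$$
Both $\varphi$ and $\Phi$ are nondecreasing and convex.

**Theorem B (Clifford theorem).** *Let $n\geq1$. Every torsion-free sheaf $E$ of rank $r>0$ on $X$ satisfies*
$$h^0(E)\le r\,\Phi(\mu_{\max}(E))\le r\,\delta\,\varphi(\mu_{\max}(E)).$$

The best general estimate known to us is Langer's [La2, Theorem 3.3], which improves that of Le Potier and Simpson [HL, §3.3]. It has the form $h^0(E)\le r\delta\varphi(\mu_{\max}(E)+f(r))$, where $f(r)$ grows like $\log r$.

Theorem B removes $f(r)$. Its first bound also agrees with Riemann–Roch in the two leading terms. That bound is attained by all $(H^k)^{\oplus r}$, $k\ge0$, when $X$ is $\mathbb P^n$ or a flat double cover of $\mathbb P^n$ and $H$ is the pullback of $\mathcal O(1)$. On $\mathbb P^n$ we prove a finer bound, which is attained at every nonnegative slope in $\frac1n\mathbb Z$ (Proposition 3.1).

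We deduce Theorem A from an effective criterion, which also covers incomplete linear systems.

**Theorem C.** *Let $E$ be $\mu$-semistable of rank $r$ and slope $\nu$, generated by $V\subset H^0(E)$. Put $\varepsilon=1/(\delta r^2)$, and assume*
$$\nu\ge2n,\qquad \lambda:=\frac{\dim V-r}{\deg E}>\max\left\{\Phi(1),\ \frac{\Phi(\nu-\varepsilon)-1}{\delta(\nu-\varepsilon)}\right\}.\tag{$*$}$$
*Then $M_{V,E}$ is $\mu$-semistable if and only if*
$$\frac{\dim (V\cap H^0(F))}{\operatorname{rk}F}\le\frac{\dim V}{r}$$
*for all saturated $F\subset E$ with $\mu(F)=\nu$ and $0<\operatorname{rk}F<r$. It is $\mu$-stable if and only if all these inequalities are strict. In particular, it is $\mu$-stable if $E$ is.*

Finally, let $\mathcal M^s(P)$ be the moduli scheme of Gieseker stable torsion-free sheaves with Hilbert polynomial $P$. Let $\mathcal B(P)\subset\mathcal M^s(P)$ be the open subscheme of $\mu$-stable vector bundles.

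**Theorem D.** *Let $X$ be smooth over $\mathbb C$, with $n\ge2$. For every $P$ there are a polynomial $P'$ and a morphism $\mathcal M^s(P)\to\mathcal B(P')$ that is injective on points and on tangent spaces. If $n\ge3$ and $H^1(\mathcal O_X)=0$, this morphism is an open immersion.*

### Method and credit

The starting point is the idea behind the Clifford theorems of Coskun–Huizenga–Raha on $\mathbb P^2$ [CHR] and of Raha on $\mathbb P^1\times\mathbb P^1$ [Ra]. They filter sections by order of vanishing and, at each step, replace the sheaf by the image of an evaluation map. Semistability bounds the degree of that image. No restriction theorem for semistability is needed, and restriction theorems are the source of the rank dependence in the classical estimates.

We apply this idea with order of vanishing at a point in place of a curve. The jet filtration and the count of its graded pieces in Proposition 3.1 appear, for line bundles on complex Fano manifolds, in Lyu–Zhang [LZ].

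Studying a destabilizing subsheaf through the corresponding quotient of a trivial bundle goes back to [Bu] and [Re]. Rekuski bounds the sections of this quotient in terms of its total degree, which in rank $r$ loses a factor $r^{n-1}$. Theorem B lets us control its Harder–Narasimhan slopes before we know anything about its rank.

The deformation argument for Theorem D follows Fantechi and Miró-Roig [FM], who proved analogous embedding results for simple vector bundles. The new ingredient there is stability.

## 2. Conventions and quoted results

First Chern classes are Weil divisor classes. The degree is an integer. It is additive, nonnegative on torsion sheaves, and unaffected by subsets of codimension two. Semistable sheaves are torsion-free by convention. We have
$$\chi(F\otimes H^m)=\operatorname{rk}F\cdot\chi(H^m)+\deg F\cdot\frac{m^{n-1}}{(n-1)!}+O(m^{n-2}).\tag{1}$$
We abbreviate Harder–Narasimhan to HN, and use the following known results.

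**(F1)** On $\mathbb P^n$ in characteristic $p$, all Frobenius pullbacks of a $\mu$-semistable sheaf are $\mu$-semistable [MeR, Theorem 2.1]. On $\mathbb P^n$ in any characteristic, the tensor product of a $\mu$-semistable bundle and a $\mu$-semistable sheaf is $\mu$-semistable. In characteristic $0$ this is [HL, Theorem 3.1.4]. In characteristic $p$ it follows from the first statement and the Ramanan–Ramanathan theorem [RR], [La1, Theorem 6.1].

**(F2)** The $\mu$-semistable sheaves on $X$ with a given Hilbert polynomial form a bounded family [La1, §4].

**(F3)** If $E$ runs through a bounded family of torsion-free sheaves, then the saturated subsheaves of these $E$ with slope bounded below form a bounded family. This is Grothendieck's lemma [HL, Lemma 1.7.9].

## 3. The Clifford theorem

### 3.1. Projective space

The bundle $\Omega=\Omega^1_{\mathbb P^n}$ has slope $-c$, where $c=(n+1)/n$. It is $\mu$-semistable in every characteristic. Indeed, a subsheaf of rank $s$ and degree $d$ gives a nonzero section of $\Omega^s(-d)$, so $d\le-(s+1)$ by Bott's formula.

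By (F1), $\Omega^{\otimes j}$ is $\mu$-semistable. So are its quotients $\operatorname{Sym}^j\Omega$ and $\Omega^j$ (the latter for $j\le n$), since they have the same slope. Tensoring the HN filtration of a torsion-free sheaf $E$ with $\operatorname{Sym}^j\Omega$ and using (F1) gives
$$\mu_{\max}(\operatorname{Sym}^j\Omega\otimes E)=\mu_{\max}(E)-jc.\tag{2}$$

**Proposition 3.1.** *Let $E$ be torsion-free of rank $r$ on $\mathbb P^n$. Suppose $\mu_{\max}(E)=k+t$ with $k\in\mathbb Z_{\ge0}$ and $0\le t<1$. Then*
$$h^0(E)\le r\binom{n+k}{n}\frac{n+k+1}{n+k+1-nt}\le r\,\varphi(k+t).$$

*Proof.* Put $V=H^0(E)$ and $h=\dim V$. We work on the open set $U$ where $E$ is locally free. Its complement has codimension at least two, so degrees and maximal slopes can be computed on $U$.

Let $\mathcal P^j(E)$ be the bundle of principal parts of order $j$. Put $K_0=V\otimes\mathcal O_U$, and let $K_{j+1}$ be the kernel of the jet evaluation map $V\otimes\mathcal O_U\to\mathcal P^j(E)$. The kernel of $\mathcal P^j(E)\to\mathcal P^{j-1}(E)$ is $\operatorname{Sym}^j\Omega\otimes E$. Hence
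$$G_j:=K_j/K_{j+1}\subset\operatorname{Sym}^j\Omega\otimes E,\qquad g_j:=\operatorname{rk}G_j\le r\binom{n+j-1}{j}.$$

Fix $x\in U$. By Krull's intersection theorem, $V\to E_x/\mathfrak m_x^{j+1}E_x$ is injective for $j\gg0$. The jet evaluation map is then generically injective, so $K_{j+1}=0$. Therefore $\sum g_j=h$, and (2) gives
$$0=\deg K_0=\sum_j\deg G_j\le\sum_jg_j\,(k+t-jc).$$
It follows that
$$h\bigl((k+1)c-k-t\bigr)\le c\sum_j(k+1-j)g_j\le cr\sum_{j=0}^k(k+1-j)\binom{n+j-1}{j}=cr\binom{n+k+1}{n+1}.$$
Multiplying by $n$ gives $h(n+k+1-nt)\le r(n+k+1)\binom{n+k}{n}$, which is the first inequality.

The function $1/\varphi$ is log-convex, hence convex, on $(-1,\infty)$. Thus
$$\frac1{\varphi(k+t)}\le\frac{1-t}{\varphi(k)}+\frac t{\varphi(k+1)}=\frac{n+k+1-nt}{(n+k+1)\,\varphi(k)}.$$
This is the second inequality. ∎

If $\mu_{\max}(E)<0$ then $h^0(E)=0$. So $h^0(E)\le r\varphi(\mu_{\max}(E))$ holds for every torsion-free sheaf on $\mathbb P^n$.

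**Sharpness.** For $1\le q\le n$, the $\mu$-semistable bundle $\Omega^q(q+1+k)$ has rank $\binom nq$ and slope $k+1-q/n$. By Bott's formula it has
$$\binom{n+k+1}{n-q}\binom{q+k}{q}=\binom nq\binom{n+k}{n}\frac{n+k+1}{q+k+1}$$
sections. So it attains the first bound.

### 3.2. Arbitrary varieties

Choosing $n+1$ general sections of $H$ gives a finite morphism $f:X\to\mathbb P^n$ of degree $\delta$ with $f^*\mathcal O(1)=H$.

**Lemma 3.2.** *Let $F$ be $\mu$-semistable of slope $\nu$ on $X$. Then $\mu(f_*F)=\nu-\rho/2$, and all HN slopes of $f_*F$ lie in $[\nu-\rho,\nu]$. In particular $\rho\ge0$.*

*Proof.* We take pullbacks modulo torsion. We first claim that if $A$ is $\mu$-semistable on $\mathbb P^n$, then $f^*A$ is $\mu$-semistable. With our normalization it has the same slope as $A$.

Pullback by a finite Galois cover of normal varieties preserves $\mu$-semistability, because the maximal destabilizing subsheaf is Galois invariant and so descends outside codimension two. Let $K$ be the function field of $\mathbb P^n$, and let $K'/K$ be a finite normal extension containing the function field of $X$.

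In characteristic $0$, let $Y$ be the normalization of $X$ in $K'$. In characteristic $p$, let $Y$ be the normalization of $X$ in $K'K^{1/p^e}$, with $e$ so large that this field is Galois over $K^{1/p^e}$. Then $Y\to\mathbb P^n$ is a Galois cover, followed in characteristic $p$ by a power of Frobenius. By (F1), the pullback of $A$ to $Y$ is $\mu$-semistable. A subsheaf destabilizing $f^*A$ would destabilize this pullback, so the claim follows.

Now let $A$ be the maximal destabilizing subsheaf of the torsion-free sheaf $f_*F$. Adjunction gives a nonzero map $f^*A\to F$. Hence $\mu_{\max}(f_*F)\le\nu$.

The sheaf $F^D=\mathcal Hom(F,\omega_X\otimes H^{n+1})$ is $\mu$-semistable of slope $\rho-\nu$. Duality for the finite morphism $f$ gives $f_*F^D\cong(f_*F)^\vee$. Applying the previous paragraph to $F^D$ yields $\mu_{\min}(f_*F)\ge\nu-\rho$.

Finally, $f_*$ preserves Hilbert polynomials. By (1) on $X$ and on $\mathbb P^n$, the difference $b=\mu(f_*G)-\mu(G)$ is the same for all sheaves $G$ of positive rank. So
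$$0=\mu(f_*F)+\mu(f_*F^D)=\rho+2b,$$
and $b=-\rho/2$. ∎

*Proof of Theorem B.* Since $\Phi$ is nondecreasing and $h^0$ is subadditive, we may pass to the HN factors. So assume $E$ is $\mu$-semistable of slope $\nu$.

Let the HN factors of $f_*E$ have ranks $r_i$ and slopes $\nu_i$. Then $\sum r_i=r\delta$. By Lemma 3.2, the $\nu_i$ lie in $[\nu-\rho,\nu]$, and their weighted mean is the midpoint of this interval. The convex function $\varphi$ lies below its chord on the interval. Proposition 3.1 therefore gives
$$h^0(E)=h^0(f_*E)\le\sum_ir_i\varphi(\nu_i)\le r\delta\,\frac{\varphi(\nu)+\varphi(\nu-\rho)}2=r\Phi(\nu).$$
The second inequality of the theorem holds because $\rho\ge0$. ∎

We record the comparison with Riemann–Roch. For any torsion-free $E$ of rank $r$, applying (1) to $f_*E$ gives $\chi(E\otimes H^m)=r\delta\,\varphi(m+\mu(E)-\rho/2)+O(m^{n-2})$. Hence
$$\chi(E\otimes H^m)=r\,\Phi(\mu(E)+m)+O(m^{n-2}).\tag{3}$$

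### 3.3. Sections in excess of the rank

We also need to bound $h^0-\operatorname{rk}$ by a multiple of the degree, even when the slope is very small. Put
$$\Psi(x)=\frac{\Phi(x)-1}{\delta x},\qquad \psi(x)=\begin{cases}\Phi(1),&0\le x\le1,\\ \max\{\Phi(1),\Psi(x)\},&x\ge1.\end{cases}$$

The function $\psi$ is nondecreasing. To see this, fix $x\ge1$. The convex function $y\mapsto\Phi(y)-1-\delta y\,\psi(x)$ is nonpositive at $y=1$ and at $y=x$. So $\Psi(y)\le\psi(x)$ for all $y\in[1,x]$.

**Proposition 3.3.** *If $Q$ is $\mu$-semistable of slope $x\ge0$, then*
$$h^0(Q)\le\operatorname{rk}Q+\psi(x)\deg Q.$$

*Proof.* For $x\ge1$ this follows from Theorem B, since $\operatorname{rk}Q\cdot(\Phi(x)-1)=\Psi(x)\deg Q$.

Let $x\le1$, and assume $V=H^0(Q)\ne0$. Let $S\subset Q$ be the subsheaf generated by $V$, and let $s$ be its rank. Semistability gives $\deg S\le\delta sx\le\deg Q$.

Choose a smooth point $z$ of $X$ at which $S$ is locally free. Let $V_z\subset V$ be the kernel of evaluation in the fibre of $S$ at $z$, so that $\dim V_z=\dim V-s$. Let $S'\subset S$ be the subsheaf generated by $V_z$, and let $s'$ be its rank. Either $S'=0$ or $\mu_{\max}(S')\le1$, so Theorem B gives
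$$\dim V-s\le h^0(S')\le s'\,\Phi(1).$$

It remains to show that $s'\le\deg S$. Choose $s'$ generically independent elements of $V_z$. Complete them by elements of $V$ to a basis of the generic fibre of $S$. The wedge product of these $s$ sections defines an effective Weil divisor $D$ of class $c_1(S)$ with $\operatorname{mult}_zD\ge s'$.

The pullbacks of $n-1$ general hyperplanes through $f(z)$ cut $D$ in a finite scheme. The local intersection number at $z$ is at least $\operatorname{mult}_zD$. Hence $s'\le D\cdot H^{n-1}=\deg S$. ∎

## 4. Destabilizing subsheaves of syzygy sheaves

In this section $E$ is torsion-free of rank $r$ and slope $\nu$, generated by $V\subset H^0(E)$, and $(*)$ holds. Thus
$$\nu\ge2n,\qquad\lambda>\psi(\nu-\varepsilon)>0,\qquad \varepsilon=1/(\delta r^2).$$
We do not yet assume that $E$ is semistable.

If $G$ has rank $g$ with $0<g\le r$, then $\nu-\mu(G)\in\frac1{\delta rg}\mathbb Z$. Therefore
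$$0<\operatorname{rk}G\le r\ \text{ and }\ \nu-\varepsilon<\mu(G)\le\nu\quad\Longrightarrow\quad\mu(G)=\nu.\tag{4}$$

Write $M=M_{V,E}$. Then $H^0(M)=0$ and $\mu(M)=-1/(\delta\lambda)$. For a subsheaf $N\subset M$ put
$$\theta(N)=\operatorname{rk}N+\lambda\deg N.$$
If $N\ne0$, then $\theta(N)=\delta\lambda\operatorname{rk}N\,(\mu(N)-\mu(M))$. If $N$ is the kernel of a surjection $W\otimes\mathcal O_X\to G$, then
$$\theta(N)=\dim W-\operatorname{rk}G-\lambda\deg G.\tag{5}$$

The next proposition is the main step. For $\mu$-semistable $E$, it shows that a saturated semistable subsheaf that destabilizes $M$ is itself the syzygy sheaf of a subsheaf of $E$ of slope $\nu$.

**Proposition 4.1.** *Let $N\subset M$ be a nonzero saturated $\mu$-semistable subsheaf with $\mu(N)\ge\mu(M)$. Let $W\subset V$ be the smallest subspace with $N\subset W\otimes\mathcal O_X$, and let $G=(W\otimes\mathcal O_X)/N$.*

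1. *$G$ is nonzero and torsion-free, and $\mu_{\min}(G)>\nu-\varepsilon$.*
2. *If $E$ is $\mu$-semistable, then the natural map $G\to E$ is injective and $\mu(G)=\nu$.*

*Proof.* (1) The sheaf $(V\otimes\mathcal O_X)/N$ is an extension of $E$ by $M/N$, so it is torsion-free. Hence so is its subsheaf $G$. Since $H^0(N)=0$, the nonzero space $W$ injects into $H^0(G)$.

Let $Q$ be the last HN factor of $G$, and write
$$0\to G'\to G\to Q\to0.$$
Since $Q$ is globally generated, $\mu(Q)\ge0$. Either $G'=0$ or $\mu_{\min}(G')>\mu(Q)$. In both cases every quotient of $G'$ has nonnegative degree.

Put $W'=W\cap H^0(G')$ and $W''=W/W'$. Then $W''$ is a subspace of $H^0(Q)$ that generates $Q$. In particular $W'\ne W$.

Let $S\subset G'$ be the subsheaf generated by $W'$, and let $N'=\ker(W'\otimes\mathcal O_X\to S)\subset N$. We have $\operatorname{rk}S\le\operatorname{rk}G'$ and $\deg S\le\deg G'$. By (5),
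$$\theta(N')\ge\dim W'-\operatorname{rk}G'-\lambda\deg G'.$$
Since $N$ is $\mu$-semistable and $\theta(N)\ge0$, we also have $\theta(N')\le\theta(N)$. Subtracting the displayed inequality from (5) for $N$ gives
$$0\le\theta(N)-\theta(N')\le\dim W''-\operatorname{rk}Q-\lambda\deg Q.$$
Together with Proposition 3.3, this yields
$$\lambda\deg Q\le\dim W''-\operatorname{rk}Q\le\psi(\mu(Q))\deg Q.\tag{6}$$

Suppose $\deg Q=0$. Then $\dim W''=\operatorname{rk}Q$, so the surjection $W''\otimes\mathcal O_X\to Q$ is an isomorphism. This forces $N\subset W'\otimes\mathcal O_X$, contrary to the minimality of $W$.

So $\deg Q>0$, and (6) gives $\psi(\mu(Q))\ge\lambda>\psi(\nu-\varepsilon)$. Since $\psi$ is nondecreasing, $\mu(Q)>\nu-\varepsilon$.

(2) Let $g=\operatorname{rk}G$. From $\theta(N)\ge0$ we get
$$\lambda\deg G\le\operatorname{rk}N\le\operatorname{rk}M=\lambda\deg E.$$
By part (1), this gives $g(\nu-\varepsilon)<r\nu$. On the other hand $(r+1)\varepsilon\le2\le\nu$, so $(r+1)(\nu-\varepsilon)\ge r\nu$. Hence $g\le r$.

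Using $\theta(N)\ge0$ again, together with $\nu-\varepsilon\geq1$ and $\lambda>\Psi(\nu-\varepsilon)$, we find
$$\dim W\ge g+\lambda\deg G>g\bigl(1+\delta(\nu-\varepsilon)\Psi(\nu-\varepsilon)\bigr)=g\,\Phi(\nu-\varepsilon).$$
Since $\varphi$ is convex, $\rho\ge0$ and $\nu\ge2n$,
$$\Phi(\nu)-\Phi(\nu-\varepsilon)\le\delta\varepsilon\,\varphi'(\nu)\le\frac{n\varepsilon}{\nu+1}\,\delta\varphi(\nu)\le\frac{2n\varepsilon}{\nu+1}\,\Phi(\nu)\le\varepsilon\,\Phi(\nu).$$
As $g\varepsilon\le1$, we conclude that
$$\dim W>g(1-\varepsilon)\Phi(\nu)\ge(g-1)\Phi(\nu).$$

Let $F\subset E$ be the image of $G$. Then $W\subset H^0(F)$, and $\mu_{\max}(F)\le\nu$ because $E$ is $\mu$-semistable. Theorem B gives $\dim W\le\operatorname{rk}F\cdot\Phi(\nu)$. Hence $\operatorname{rk}F=g$. Since $G$ is torsion-free, $G\to F$ is an isomorphism. Finally $\nu-\varepsilon<\mu(G)\le\nu$, so $\mu(G)=\nu$ by (4). ∎

*Proof of Theorem C.* For any sheaf $F$ of slope $\nu$, the definition of $\lambda$ gives
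$$\operatorname{rk}F+\lambda\deg F=\frac{\operatorname{rk}F}{r}\dim V.\tag{7}$$

*The inequalities are sufficient.* Suppose $M$ is not $\mu$-stable. Then it has a saturated $\mu$-semistable subsheaf $N$ with $0<\operatorname{rk}N<\operatorname{rk}M$ and $\theta(N)\ge0$. If $M$ is not $\mu$-semistable, we can choose $N$ with $\theta(N)>0$.

Take $W$ and $G\subset E$ as in Proposition 4.1. By (5) and (7),
$$\theta(N)=\dim W-\frac{\operatorname{rk}G}r\dim V.$$
If $\operatorname{rk}G=r$, then $W=V$ and $\operatorname{rk}N=\operatorname{rk}M$, which is excluded. So the saturation $F$ of $G$ in $E$ has $0<\operatorname{rk}F<r$. It has slope $\nu$, and $W\subset V\cap H^0(F)$. Thus $F$ violates the strict inequality of the theorem. If $\theta(N)>0$, it violates the weak inequality as well.

*The inequalities are necessary.* Let $F$ be as in the theorem, and put $W=V\cap H^0(F)$. Let $S\subset F$ be the subsheaf generated by $W$, and let $N=\ker(W\otimes\mathcal O_X\to S)\subset M$. Semistability of $E$ gives $\deg S\le\delta\nu\operatorname{rk}S\le\deg F$. By (5) and (7),
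$$\theta(N)\ge\dim W-\frac{\operatorname{rk}F}r\dim V,\tag{8}$$
and equality implies $\deg S=\deg F$.

If $M$ is $\mu$-semistable, then $\theta(N)\le0$, and the weak inequality follows. Suppose in addition that the right side of (8) is zero. Then $\theta(N)=0$ and $\deg S=\deg F$. So $\operatorname{rk}N=\lambda\deg F$, which lies strictly between $0$ and $\lambda\deg E=\operatorname{rk}M$. Hence $M$ is not $\mu$-stable. ∎

## 5. Proof of Theorem A

Choose $a>0$ such that $H=L^a$ is very ample. The stability notions for $L$ and $H$ coincide. The polynomial $P$ determines the rank $r$ and the slope $\mu_0$ of $E$. The slope of $E(m)$ is $\nu_m=\mu_0+m/a$. Put
$$\varepsilon=\frac1{\delta r^2},\qquad\lambda_m=\frac{P(m)-r}{\delta r\nu_m}.$$

**Step 1: the numbers $\nu_m,\lambda_m$ satisfy $(*)$ for $m\gg0$.** By (3), $P(m)=r\Phi(\nu_m)+O(m^{n-2})$ for $m$ divisible by $a$. Both $P(m)$ and $\Phi(\nu_m)$ are polynomials in $m$ for large $m$, so this estimate holds for all large $m$. Hence
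$$\lambda_m=\Psi(\nu_m)+O(m^{n-3}).$$

For large $x$, the function $\Psi(x)$ is a polynomial with leading term $x^{n-1}/n!$, plus a constant multiple of $1/x$. Therefore
$$\lambda_m-\Psi(\nu_m-\varepsilon)=\frac{(n-1)\varepsilon}{n!}\,\nu_m^{\,n-2}+O(m^{n-3}).$$
Since $n\ge2$, this is positive for $m\gg0$. Also $\lambda_m\to\infty$ and $\nu_m\to\infty$. This proves $(*)$, with a threshold depending only on $X$, $L$ and $P$.

**Step 2: the choice of $m_0$.** Consider all pairs $F\subset E$ in which $E$ is $\mu$-semistable with Hilbert polynomial $P$, and $F$ is a nonzero saturated subsheaf of slope $\mu_0$. We allow $F=E$. By (F2) and (F3), these $F$ form a bounded family. In particular they have finitely many Hilbert polynomials $P_F$.

We can therefore choose $m_0$ such that, for all $m\ge m_0$:

* the numbers $\nu_m,\lambda_m$ satisfy $(*)$;
* every such $F(m)$ is globally generated and has no higher cohomology;
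* the sign of $P_F(m)/\operatorname{rk}F-P(m)/r$ (positive, zero or negative) equals its sign for $m\gg0$.

**Step 3: the case of $\mu$-semistable $E$.** Let $m\geq m_0$. The first three conditions of (b) hold; the third holds because $E(m)$ is $\mu$-semistable of positive slope.

Gieseker (semi)stability of $E$ can be tested on saturated subsheaves $F$ with $0<\operatorname{rk}F<r$ and $\mu(F)=\mu_0$, since subsheaves of smaller slope never destabilize. By Step 2, $E$ is Gieseker semistable if and only if
$$\frac{h^0(F(m))}{\operatorname{rk}F}\le\frac{h^0(E(m))}{r}$$
for all these $F$. It is Gieseker stable if and only if all these inequalities are strict. Theorem C, applied with $V=H^0(E(m))$, now shows that (a) and (b) are equivalent.

**Step 4: each of (a) and (b) implies that $E$ is $\mu$-semistable.** For (a) this is standard. Assume (b). Then $E(m)$ and $V=H^0(E(m))$ satisfy $(*)$. We apply Proposition 4.1(1) with $N=M_{E(m)}$.

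The sheaf $E(m)$ surjects onto $(V/W)\otimes\mathcal O_X$. Since $\operatorname{Hom}(E(m),\mathcal O_X)=0$, we get $W=V$ and $G=E(m)$. So $\mu_{\min}(E(m))>\nu_m-\varepsilon$. Applying (4) to the last HN factor gives $\mu_{\min}(E(m))=\nu_m$. Hence $E$ is $\mu$-semistable. Together with Step 3, this completes the proof. ∎

## 6. Moduli spaces

In this section $X$ is smooth over $\mathbb C$. We use the fact that the completed local ring of $\mathcal M^s(P)$ at $[E]$ pro-represents the deformation functor $\operatorname{Def}_E$ [HL, Theorem 4.5.1].

*Proof of Theorem D.* By boundedness, we can choose $m\ge m_0$ such that, for every $[E]\in\mathcal M^s(P)$, the sheaves $F=E(m)$ and $F\otimes\omega_X$ have no higher cohomology. Serre duality gives
$$\operatorname{Ext}^i(F,\mathcal O_X)=0\qquad(i<n).\tag{9}$$
Write $V=H^0(F)$ and $M=M_F$.

By cohomology and base change, the construction of $M$ takes flat families to flat families and commutes with base change. It also commutes with twisting by line bundles from the base. By Theorem A, it defines a morphism
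$$\sigma:\mathcal M^s(P)\to\mathcal M^s(P_1),\qquad P_1(t)=P(m)\chi(L^t)-P(m+t),$$
whose image consists of $\mu$-stable sheaves.

*Injectivity.* Let $A$ be a local Artin $\mathbb C$-algebra, and let $F_A$ be a deformation of $F$ over $A$. The $A$-module $V_A=H^0(F_A)$ is free. Let $M_A$ be the kernel of $V_A\otimes_A\mathcal O_{X_A}\to F_A$.

Flatness gives $\operatorname{Ext}^i_{X_A}(F_A,\mathcal O_X)=\operatorname{Ext}^i_X(F,\mathcal O_X)$. The sheaf $\mathcal O_{X_A}$ has a finite filtration with factors $\mathcal O_X$. So (9) implies $\operatorname{Ext}^i_{X_A}(F_A,\mathcal O_{X_A})=0$ for $i=0,1$. Hence $V_A^\vee\cong\operatorname{Hom}(M_A,\mathcal O_{X_A})$, and $F_A$ is the cokernel of the canonical map
$$M_A\to\operatorname{Hom}(M_A,\mathcal O_{X_A})^\vee\otimes_A\mathcal O_{X_A}.\tag{10}$$
Thus $M_A$ determines $F_A$. It follows that $\sigma$ is injective on points, and that $\operatorname{Def}_F(A)\to\operatorname{Def}_M(A)$ is injective for all $A$. In particular $\sigma$ is injective on tangent spaces.

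*Openness.* Assume $n\ge3$ and $H^1(\mathcal O_X)=0$. The exact sequence
$$V^\vee\otimes H^1(\mathcal O_X)\to\operatorname{Ext}^1(M,\mathcal O_X)\to\operatorname{Ext}^2(F,\mathcal O_X)$$
and (9) give $\operatorname{Ext}^1(M,\mathcal O_X)=0$.

Let $M_A$ be any deformation of $M$. By induction on length, $\operatorname{Ext}^1_{X_A}(M_A,\mathcal O_X\otimes_{\mathbb C}B)=0$ for every finite $A$-module $B$. So the functor $T(B)=\operatorname{Hom}(M_A,\mathcal O_X\otimes_{\mathbb C}B)$ is exact on finite $A$-modules. Hence $T(B)=T(A)\otimes_AB$, the module $T(A)$ is free, and $T(A)\otimes_A\mathbb C=V^\vee$.

The map (10) therefore reduces to the inclusion $M\subset V\otimes\mathcal O_X$ on the closed fibre. So (10) is injective, and its cokernel $F_A$ is a flat deformation of $F$. The induced map of free modules $T(A)^\vee\to H^0(F_A)$ is an isomorphism modulo the maximal ideal, hence an isomorphism. So $M_A$ is the syzygy sheaf of $F_A$.

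We conclude that $\operatorname{Def}_F\cong\operatorname{Def}_M$, so $\sigma$ is étale. Being injective, it is an open immersion.

*Iteration.* The stalks of a torsion-free sheaf on a smooth $n$-fold have projective dimension at most $n-1$. Passing to a syzygy sheaf lowers each positive projective dimension by one. We apply the construction $n-1$ times, choosing a new twist each time. The composite morphism has the required properties, and its image consists of $\mu$-stable vector bundles. ∎

**Corollary 6.1.** *Let $n\ge3$. Every nonempty Hilbert scheme $\operatorname{Hilb}^p(\mathbb P^n_{\mathbb C})$ with $\deg p\le n-2$ is isomorphic, as a scheme, to a connected component of a moduli scheme of $\mu$-stable vector bundles on $\mathbb P^n_{\mathbb C}$.*

*Proof.* The map $Z\mapsto I_Z$ is an isomorphism from the Hilbert scheme to the corresponding moduli scheme of rank one torsion-free sheaves [KPS, Lemma B.5.6]. Theorem D gives an open immersion of this scheme into some $\mathcal B(P')$. The image is closed because the Hilbert scheme is projective. It is connected by Hartshorne's theorem [Ha]. ∎

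Vakil [Va] showed that every singularity type of finite type over $\mathbb Z$ occurs on a Hilbert scheme of surfaces in $\mathbb P^4$. By Corollary 6.1, each of these types, after base change to $\mathbb C$, occurs on a projective connected component of a moduli scheme of $\mu$-stable vector bundles on $\mathbb P^4_{\mathbb C}$.
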